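# A uniformly convex space with only isometric $\ell_p$ spreading models and no copy of $\ell_p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odell and Schlumprecht proved that a Banach space with a basis, all of whose normalized block spreading models are isometrically the unit vector basis of $\ell_1$, contains $\ell_1$. They proved the same for $c_0$ and asked about $\ell_p$, $1<p<\infty$. We show that the answer is negative for every such $p$. The counterexample is uniformly convex and has a 1-unconditional basis. Even its asymptotic models are all isometrically $\ell_p$, yet it contains no asymptotic-$\ell_p$ basic sequence.

## 1. Introduction

Throughout, scalars are real, $1<p<\infty$, and $1/p+1/q=1$.

An array of normalized sequences $(x^i_n)_n$, $i\in\mathbb N$, generates the *asymptotic model* $(s_i)$ if, for all $k$ and all scalars $a_i$,
$$\Big\|\sum_{i\le k}a_is_i\Big\|=\lim_{\substack{n_1<\dots<n_k\\ n_1\to\infty}}\Big\|\sum_{i\le k}a_ix^i_{n_i}\Big\|$$
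(see [HO]). When all rows are the same sequence, $(s_i)$ is its *spreading model*. A basic sequence is *asymptotic-$\ell_r$* if there is $C$ such that, for every $K$, all normalized block sequences of length $K$ of a suitable tail are $C$-equivalent to the basis of $\ell_r^K$.

The following problem was posed in 1996 in the introduction of [OS2].

> **Problem (Odell–Schlumprecht).** Let $(e_i)$ be a basis for $X$ and $1<p<\infty$. Suppose that every spreading model of any normalized block basis of $(e_i)$ is 1-equivalent to the unit vector basis of $\ell_p$. Does $X$ contain $\ell_p$, either isomorphically or almost isometrically?

### Previous results

The known results under isometric hypotheses are positive. The answer is yes for $\ell_1$ and $c_0$ [OS2], and the $c_0$ theorem was strengthened in [FOSZ]. For $1<p<\infty$, Krause [K] reported a positive result under the extra assumption that every normalized block sequence generates a spreading model without passing to a subsequence.

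The known counterexamples concern isomorphic hypotheses.

- The $p$-convexified Tsirelson spaces [FJ] do not contain $\ell_p$, and their spreading models are uniformly equivalent to $\ell_p$.
- Argyros and Motakis [AM] constructed a space whose spreading models are 8-equivalent to $\ell_p$ and which has no asymptotic-$\ell_p$ subspace.
- Argyros, Georgiou, Manoussakis and Motakis [AGMM] constructed a space whose asymptotic models are all equivalent to $\ell_p$ and which has no asymptotic-$\ell_p$ subspace.

These three constructions also work for $p=1$, where constant 1 is impossible by [OS2]. To my knowledge, both parts of the Problem have remained open for every $1<p<\infty$.

### New results

**Theorem A.** *For every $1<p<\infty$ there is a uniformly convex and uniformly smooth Banach space $X$, with a normalized 1-unconditional basis, such that:*

1. *Every spreading model of a normalized basic sequence in $X$, and every asymptotic model of a normalized weakly null array in $X$, is 1-equivalent to the unit vector basis of $\ell_p$.*
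2. *$X$ contains no asymptotic-$\ell_r$ basic sequence for any $1\le r\le\infty$. In particular, $\ell_p$ does not embed isomorphically into $X$.*
3. *$X^*$ satisfies 1 and 2 with $q$ in place of $p$.*

*Given $1<p_0<p<p_1<\infty$, the space can be chosen $p_0$-convex and $p_1$-concave with constant one.*

This answers both parts of the Problem negatively, even under the stronger hypothesis on asymptotic models. For $1<p<\infty$ it also gives the theorem of [AGMM] with the optimal constant 1. The main step is a renorming theorem.

**Theorem B.** *For every $K$ there is an equivalent 1-unconditional norm on $\ell_p$ which satisfies assertion 1 of Theorem A, and in which every block subspace contains $K$ successive normalized vectors that are 6-equivalent to the basis of $\ell_\infty^K$.*

### Method

Our construction has a parallel in [AM]. There, functionals carry weights, and they may be added only under a constraint on those weights. Every sequence meets the constraint after passing to a subsequence, which determines the spreading models. Yet every subspace contains finite families that violate it, and these span $\ell_\infty^K$.

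In [AM] a weight is a damping factor $1/m_j$, which costs a constant in the spreading models. We instead read weights from the distribution of coefficients, using a version of the distortion sets of [OS1] (Section 3). We link weights by the coding of Maurey and Rosenthal [MR], and enforce the constraint through an additive cost (Section 4). This proves Theorem B. The space $X$ is an infinite Calderón product of these renormings (Sections 5 and 6).

Beyond textbook facts, the proofs use only basic estimates in Schlumprecht's space [S], stated in Section 3.

## 2. Preliminaries

Let $(e_t)$ be the unit vectors of $c_{00}$. Products, powers and minima of vectors are coordinatewise. We write $Ex$ for the restriction of $x$ to $E\subset\mathbb N$, and $\rho(E)=\sum_{t\in E}\rho(t)$. The notation $x<y$ means that every element of $\operatorname{supp}x$ precedes every element of $\operatorname{supp}y$. Put
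$$P=\{\mu\in c_{00}:\mu\ge0,\ \|\mu\|_1=1\}.$$

A *lattice norm* is a norm $Z$ on $c_{00}$ such that $Z(e_t)=1$ for all $t$ and $|x|\le|y|$ implies $Z(x)\le Z(y)$. Its dual norm $Z^*$ on $c_{00}$ is a lattice norm, and $Z^{**}=Z$.

**Definition.** A lattice norm $Z$ has property $(A_r)$ if the following holds. For all $a,b,\varepsilon>0$ and all block sequences $(x_n),(y_n)$ with $Z(x_n)\le a$ and $Z(y_n)\le b$, there are $n<m$ with
$$Z(x_n+y_m)\le(a^r+b^r)^{1/r}+\varepsilon .$$
We call $Z$ *$p$-additive* if $Z$ has $(A_p)$ and $Z^*$ has $(A_q)$.

Clearly $\|\cdot\|_p$ is $p$-additive.

**Lemma 1.** *Let $Z$ have $(A_r)$, and let $(x^i_n)_n$, $i\le k$, be block sequences with $Z(x_n^i)\le a_i$. For each $\varepsilon>0$, every infinite subset of $\mathbb N$ contains an infinite set $H$ such that*
$$Z\Big(\sum_{i\le k}x^i_{n_i}\Big)\le\|(a_i)\|_r+\varepsilon\qquad(n_1<\dots<n_k\text{ in }H).$$

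*Proof.* We use induction on $k$; the case $k=1$ is trivial. By Ramsey's theorem it suffices to find one good $k$-tuple in each infinite set.

Pass to a subset $\{h_1<h_2<\cdots\}$ on which $x^i_n<x^{i'}_{n'}$ whenever $n<n'$, and on which the conclusion holds for rows $2,\dots,k$ with error $\varepsilon/2$. Now apply $(A_r)$, with error $\varepsilon/2$, to $x_n=x^1_{h_{kn+1}}$ and $y_n=\sum_{i=2}^kx^i_{h_{kn+i}}$. ∎

**Corollary 2.** *Let $Z$ be $p$-additive. In the completion of $(c_{00},Z)$, all spreading and asymptotic models generated by normalized block or weakly null sequences are 1-equivalent to the basis of $\ell_p$.*

*Proof.* By passing to subsequences and perturbing, we may assume that the first $k$ rows are normalized block sequences with $x^i_n<x^{i'}_{n'}$ for $n<n'$. Lemma 1 gives $\|\sum a_is_i\|\le\|(a_i)\|_p$.

Choose norming functionals $f^i_n$ supported in $\operatorname{supp}x^i_n$. Choose $(b_i)$ with $\|(b_i)\|_q=1$ and $\sum a_ib_i=\|(a_i)\|_p$. By Lemma 1, $Z^*(\sum b_if^i_{n_i})\le1+\varepsilon$ for all tuples from an infinite set. Evaluating this functional at $\sum a_ix^i_{n_i}$ gives the reverse inequality. ∎

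The next lemma is Lozanovskii's factorization [Lo], with the entropy proof used in [OS1].

**Lemma 3.** *Let $Z$ be a lattice norm and $\mu\in P$. There is a unique pair $u,v\ge0$, supported on $\operatorname{supp}\mu$, with $uv=\mu$, $Z(u)\le1$ and $Z^*(v)\le1$. We call it the $Z$-pair of $\mu$. Moreover:*

*(a) $Z(u)=Z^*(v)=1$, and $v$ maximizes $\sum_t\mu(t)\log f(t)$ over all $f\ge0$ with $Z^*(f)\le1$.*

*(b) If $x\ge0$ and $Z(x)=1$, then some $\mu\in P$ has a $Z$-pair $(u,v)$ with $u=x$ on $\operatorname{supp}\mu$. If $Z$ is strictly convex, then $u=x$.*

*Proof.* Work on $\operatorname{supp}\mu$. Let $u$ maximize $\sum\mu\log u$ on the positive part of the unit ball, and put $v=\mu/u$. Differentiating along the segment from $u$ to any other point $z$ of that set gives $\langle v,z\rangle\le1$. Thus $Z^*(v)\le1$. Both norms equal 1 because $\langle v,u\rangle=1$.

If $(u',v')$ is another such pair, then $\sum\mu(u'/u+u/u')\le2$, so $u'=u$. Jensen's inequality gives $\sum\mu\log(f/v)\le\log\langle f,u\rangle\le0$, which proves (a).

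For (b), take a norming functional $f\ge0$ for $x$ and put $\mu=xf$. By uniqueness, $u$ is the restriction of $x$ to $\operatorname{supp}\mu$. Hence $Z((x+u)/2)\ge Z(u)=1$, and strict convexity forces $x=u$. ∎

## 3. Weights

This section adapts the argument of [OS1]. We need additional control of other norms on the vectors it produces, so we give the proof.

Let $\varphi(d)=\log_2(d+1)$, and let $S$ be the lattice norm of Schlumprecht's space. We use two facts from [S].

**(S1)** If $f_1<\dots<f_d$ and $S^*(f_i)\le1$, then $S^*(\sum f_i)\le\varphi(d)$. This is immediate from the implicit equation for $S$ [S, Proposition 2].

**(S2)** [S, Lemma 6] Let $(x_n)$ be a block sequence. Suppose $x_n$ is the average of $k_n$ successive $S$-normalized vectors that are $(1+\varepsilon_n)$-equivalent to the basis of $\ell_1^{k_n}$, where $(k_n)$ is strictly increasing and $\varepsilon_n\to0$. Then for every $d$,
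$$\lim_{n_1\to\infty}\cdots\lim_{n_d\to\infty}S(x_{n_1}+\dots+x_{n_d})=d/\varphi(d).$$

Put $d_k=2^{2^k}$, $\gamma_k=\varphi(d_k)^{-1/2}$ and $\delta_k=6\gamma_k$, so that $\delta_k\downarrow0$. Let $\mathcal B_k$ consist of those $\pi\in P$ for which there are $x,f\ge0$ in $c_{00}$ such that:

- $\|\pi-xf\|_1\le\gamma_k$;
- $x$ is a sum of $d_k$ successive vectors of $S$-norm at most $2/(d_k\varphi(d_k))$;
- $f$ is a sum of $d_k^2$ successive vectors of $S^*$-norm at most 1.

**Proposition 4.**

*(a) If $k<l$, $\pi\in\mathcal B_k$ and $\pi'\in\mathcal B_l$, then $\|\pi\wedge\pi'\|_1\le\delta_k$.*

*(b) Let $Z$ be $p$-additive, let $(\mu_n)$ be a block sequence in $P$, and let $(u_n,v_n)$ be the $Z$-pair of $\mu_n$. For $\lambda\in P$ put*
$$\mu[\lambda]=\sum_n\lambda_n\mu_n,\qquad u[\lambda]=\sum_n\lambda_n^{1/p}u_n,\qquad v[\lambda]=\sum_n\lambda_n^{1/q}v_n .$$
*For every $k$ there is $\lambda\in P$, with $\min\operatorname{supp}\lambda$ as large as we wish, such that*
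$$\mu[\lambda]\in\mathcal B_k,\qquad Z(u[\lambda])\le3,\qquad Z^*(v[\lambda])\le3 .$$

*Proof.* (a) Let $x,f$ and $x',f'$ be the vectors associated with $\pi$ and $\pi'$. By (S1),
$$\langle f',x\rangle\le 2\varphi(d_l^2)/\varphi(d_k)\le4\varphi(d_l)/\varphi(d_k).$$
Consider the pairs consisting of a summand of $f$ and a summand of $x'$. At most $d_k^2+d_l\le2d_l$ of them have intersecting supports. Hence $\langle f,x'\rangle\le4/\varphi(d_l)$. By Cauchy–Schwarz,
$$\|xf\wedge x'f'\|_1\le\sum_t\sqrt{xfx'f'}\le\big(\langle f',x\rangle\langle f,x'\rangle\big)^{1/2}\le4\gamma_k .$$
Adding the errors $\gamma_k$ and $\gamma_l$ proves (a).

(b) *Step 1.* Fix $m\ge2$. We find $\lambda^m\in P$, supported arbitrarily far out, and $x_m,f_m\ge0$, supported on $\operatorname{supp}\mu[\lambda^m]$, such that:

- $Z(u[\lambda^m])\le2$ and $Z^*(v[\lambda^m])\le2$;
- $S^*(f_m)=1$ and $\|\mu[\lambda^m]-x_mf_m\|_1\le2/m$;
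- $x_m$ is the average of $m$ successive $S$-normalized vectors that are $(1-1/m)^{-1}$-equivalent to the basis of $\ell_1^m$.

Choose $h$ with $\log\varphi(m^h)\le h/m^2$. Write $\lambda_A$ for the uniform probability on a finite set $A$. By finitely many applications of Lemma 1, there is a set of $m^h$ indices, arbitrarily far out, such that $Z(u[\lambda_A])\le2$ and $Z^*(v[\lambda_A])\le2$ for each of its nonempty subsets $A$.

For $\pi\in P$, let $(x_\pi,f_\pi)$ be its $S$-pair and put $\Phi(\pi)=\sum\pi\log f_\pi$. For $0\le s\le h$, divide the chosen indices into consecutive groups of size $m^s$. Let $\Phi_s$ be the mean of $\Phi(\mu[\lambda_A])$ over these groups $A$.

By (S1), the vector $\varphi(m^h)^{-1}\sum_nf_{\mu_n}$, summed over the chosen indices, has $S^*$-norm at most 1. Lemma 3(a) therefore gives
$$\Phi_h\ge\Phi_0-\log\varphi(m^h)\ge\Phi_0-h/m^2 .$$
So $\Phi_s\ge\Phi_{s-1}-m^{-2}$ for some $s\ge1$. Consequently there is a group $A$ of size $m^s$ such that
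$$\pi:=\mu[\lambda_A]=\frac1m\sum_{i=1}^m\pi_i\qquad\text{satisfies}\qquad\Phi(\pi)\ge\frac1m\sum_{i=1}^m\Phi(\pi_i)-m^{-2}.$$
Here $\pi_1<\dots<\pi_m$ correspond to the $m$ groups of size $m^{s-1}$ inside $A$.

Put $x=\frac1m\sum x_{\pi_i}$ and $f=f_\pi$, and let $w=xf/\pi$ on $\operatorname{supp}\pi$. On $\operatorname{supp}\pi_i$ we have $w=f/f_{\pi_i}$, so $\sum\pi\log w\ge-m^{-2}$. Jensen's inequality yields
$$\langle f,x\rangle=\sum\pi w\ge1-\frac1{m^2},\qquad\sum\sqrt{\pi xf}=\sum\pi\sqrt w\ge1-\frac1{2m^2}.$$
Each $\langle f,x_{\pi_i}\rangle$ is at most 1, so by the first inequality each is at least $1-1/m$. Unconditionality gives the required equivalence to $\ell_1^m$.

The second inequality gives $\|\sqrt\pi-\sqrt{xf}\|_2\le1/m$. By Cauchy–Schwarz, $\|\pi-xf\|_1\le2/m$. Take $\lambda^m=\lambda_A$, $x_m=x$ and $f_m=f$.

*Step 2.* Make these choices with $\lambda^2<\lambda^3<\cdots$, starting as far out as required. Put $d=d_k$. By (S2), applied to subsequences, and Ramsey's theorem, there is an infinite set of indices on which every sum of $d$ distinct $x_m$ has $S$-norm at most $2d/\varphi(d)$.

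By Lemma 1, this set contains a subset $G$ with $|G|=d^2$ and $2/\min G\le\gamma_k$ such that
$$Z\Big(d^{-2/p}\sum_{m\in G}u[\lambda^m]\Big)\le3,\qquad Z^*\Big(d^{-2/q}\sum_{m\in G}v[\lambda^m]\Big)\le3 .$$
Let $\lambda=d^{-2}\sum_{m\in G}\lambda^m$. The two displayed vectors are $u[\lambda]$ and $v[\lambda]$. The vectors $x=d^{-2}\sum_Gx_m$ and $f=\sum_Gf_m$ show that $\mu[\lambda]\in\mathcal B_k$: to decompose $x$, split $G$ into $d$ consecutive groups of size $d$. ∎

## 4. The renorming of $\ell_p$

Fix $K\ge2$. Choose an integer $L$ with $KL\le L^p$, and put $D=KL$.

### 4.1. Special sequences

Choose $k_0$ with $\delta_{k_0}^{1/p}+\delta_{k_0}^{1/q}\le1/D$. For $\mu\in P$, obtain $\bar\mu$ by rounding each nonzero coordinate up to the nearest integer power of 2. Thus $\mu\le\bar\mu\le2\mu$. There are countably many finite sequences of such rounded vectors, including the empty sequence. Fix an injection $\sigma$ from these sequences into $\{k:k\ge k_0\}$.

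A sequence $\mu_1<\dots<\mu_D$ in $P$ is *special* if
$$\mu_i\in\mathcal B_{k_i},\quad\text{where } k_i=\sigma(\bar\mu_1,\dots,\bar\mu_{i-1}),\qquad 1\le i\le D.$$
We call $k_i$ the *weight* of the $i$-th term. The weights within one special sequence are distinct.

For $\mu,\nu\in P$, split the coordinates according to whether $\mu\le\nu$ and apply Hölder's inequality. This gives
$$\langle\mu^{1/q},\nu^{1/p}\rangle\le\|\mu\wedge\nu\|_1^{1/q}+\|\mu\wedge\nu\|_1^{1/p}.$$
By Proposition 4(a), this pairing is at most $1/D$ for terms of different weights. It is always at most 1. Hence any two special sequences $(\mu_i)$ and $(\nu_i)$ satisfy
$$\Big\langle\mu_i^{1/q},\sum_{i'=1}^D\nu_{i'}^{1/p}\Big\rangle\le2\qquad(1\le i\le D).\tag{1}$$

Let $(r,r')$ be $(p,q)$ or $(q,p)$. Given $x<y$ and a special sequence $(\mu_i)$, put
$$\alpha_i=\langle\mu_i^{1/r'},|x|\rangle,\qquad\beta_i=\langle\mu_i^{1/r'},|y|\rangle .$$
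The pair $(x,y)$ is *$(r,\varepsilon)$-separated* if, for every special sequence, at least one of the following holds:

- (i) $\alpha_i\le\varepsilon$ for all $i$;
- (ii) $\beta_i\le\varepsilon$ for all $i$;
- (iii) for some $i_0$, we have $\alpha_i,\beta_i\le\varepsilon$ for all $i\ne i_0$.

**Lemma 5.** *For all $R,\varepsilon>0$ there is $M$ with the following property. Let $x_1,\dots,x_n$ be disjointly supported, let $x_s<y$ for all $s$, and suppose all these vectors have $\ell_r$-norm at most $R$. Then $(x_s,y)$ is $(r,\varepsilon)$-separated for all but at most $M$ values of $s$.*

*Proof.* Choose an integer $d>(2R/\varepsilon)^r$, and then $l$ with $R(d\delta_l)^{1/r'}\le\varepsilon/2$. Let
$$Q=\{k:\langle\nu^{1/r'},|y|\rangle>\varepsilon\text{ for some }\nu\in\mathcal B_k\}.$$
We claim that $|Q|\le l+d$. Otherwise choose witnesses $\nu_1,\dots,\nu_d$ for $d$ distinct elements of $Q$ that exceed $l$. The sets
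$$A_a=\{t:\nu_a(t)>\nu_b(t)\text{ for all }b\ne a\}$$
are disjoint, and $\nu_a(\mathbb N\setminus A_a)\le d\delta_l$ by Proposition 4(a). Hölder's inequality gives $\varepsilon<\|A_ay\|_r+\varepsilon/2$ for every $a$. Thus $d(\varepsilon/2)^r<R^r$, a contradiction.

Suppose $(x_s,y)$ is not separated. Then some special sequence has $\alpha_i>\varepsilon$ and $\beta_{i'}>\varepsilon$ with $i\ne i'$. Since $x_s<y$, we have $i<i'$. The weight $k_{i'}$ lies in $Q$, and $\bar\mu_i$ is one of the fewer than $D$ terms of $\sigma^{-1}(k_{i'})$. So $\bar\mu_i$ belongs to a set of at most $D|Q|$ vectors that depends only on $y$.

Moreover, $\alpha_i>\varepsilon$ implies $\bar\mu_i(\operatorname{supp}x_s)>(\varepsilon/R)^{r'}$. A fixed rounded vector satisfies this for at most $2(R/\varepsilon)^{r'}$ values of $s$. Thus $M=2D(l+d)(R/\varepsilon)^{r'}$ works. ∎

### 4.2. The constrained norming set

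The constraint is expressed through
$$\Gamma(f)=\frac1{2L}\max\Big\{\|f\|_q,\ \sup_{(\mu_i)\text{ special}}\sum_{i=1}^D\langle\mu_i^{1/p},|f|\rangle\Big\}.$$
This norm is monotone in $|f|$. Since $D^{1/p}\le L$, we have $\Gamma(f)\le\|f\|_q$.

An *atom* is a vector $g=\frac13\sum_{i\in F}\mu_i^{1/q}$, where $(\mu_i)$ is special and $F\subset\{1,\dots,D\}$ has $L$ elements. By (1), every atom satisfies $\Gamma(g)\le1/3$.

Let $f\ge0$ be in $c_{00}$. A *certificate* for $f$ consists of a finite family $\mathcal E$ of disjoint nonempty finite intervals, numbers $c_E\ge0$ for $E\in\mathcal E$, and a vector $\rho\ge0$ in $c_{00}$, such that:

**(C1)** For each $E\in\mathcal E$ there is an atom $g_E$ with $Ef\le c_E^{1/q}g_E$.

**(C2)** $f(t)^q\le\rho(t)$ for all $t\notin\bigcup\mathcal E$.

**(C3)** For every interval $J\subset\mathbb N$,
$$\Gamma(Jf)^q\le\rho(J)+\frac13\sum_{E\in\mathcal E,\ E\cap J\ne\emptyset}c_E .$$

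The *cost* of the certificate is $\rho(\mathbb N)+\sum_Ec_E$. We use three elementary properties.

- A certificate for $f$ is also one for every $f'$ with $0\le f'\le f$.
- Multiplying $\rho$ and all $c_E$ by $a^q$ gives a certificate for $af$, for $a>0$.
- A certificate can be *restricted* to an interval $I$. The nonempty sets $E\cap I$, with the same numbers $c_E$ and the vector $I\rho$, certify $If$. To check (C3), apply it to $J\cap I$.

Define
$$N(x)=\sup\{\langle f,|x|\rangle:f\text{ has a certificate of cost at most }1\}.$$

**Lemma 6.** *$N$ is a lattice norm with $\|x\|_p\le N(x)\le L\|x\|_p$. If $f$ has a certificate of cost $\kappa$, then $N^*(f)\le\kappa^{1/q}$. For every special sequence $(\mu_i)$ and every $F\subset\{1,\dots,D\}$ with $|F|=L$,*
$$N\Big(\sum_{i=1}^D\mu_i^{1/p}\Big)\le2L,\qquad N^*\Big(\sum_{i\in F}\mu_i^{1/q}\Big)\le3.\tag{2}$$

*Proof.* Every $f\ge0$ is certified by $\mathcal E=\emptyset$ and $\rho=f^q$. Hence $N\ge\|\cdot\|_p$. If $f$ has a certificate of cost at most 1, then (C1) and (C2) give $\|f\|_\infty\le1$ and $\|f\|_q^q\le L$. This proves the first assertion. The second follows by scaling.

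If the cost is at most 1, then (C3) with $J=\mathbb N$ gives $\Gamma(f)\le1$. This proves the first inequality in (2).

An atom $g$ is certified by a single interval $E\supset\operatorname{supp}g$, with $c_E=1$ and $\rho=0$, because $\Gamma(g)^q\le1/3$. This proves the second inequality. ∎

### 4.3. Additivity

**Lemma 7.** *If $x<y$ are $(p,\varepsilon)$-separated, then*
$$N(x+y)\le\big(N(x)^p+N(y)^p\big)^{1/p}+L\varepsilon .$$

*Proof.* We may assume that $x,y$ are nonnegative and nonzero. Put $t=\max\operatorname{supp}x$, $I_-=[1,t]$ and $I_+=(t,\infty)$. Let $f$ have a certificate of cost at most 1.

It suffices to find $0\le f'\le f$ such that $\langle f-f',x+y\rangle\le L\varepsilon$, and such that $f'$ has a certificate of cost at most 1 in which no interval meets both $I_-$ and $I_+$. Indeed, the restrictions of that certificate to $I_\pm$ have costs $\kappa_\pm$ with $\kappa_-+\kappa_+\le1$. Then
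$$\langle f',x+y\rangle\le\kappa_-^{1/q}N(x)+\kappa_+^{1/q}N(y)\le\big(N(x)^p+N(y)^p\big)^{1/p}.$$

At most one $E\in\mathcal E$ meets both $I_-$ and $I_+$. If there is none, take $f'=f$. Otherwise put $c=c_E\le1$, write $g_E=\frac13\sum_{i\in F}\mu_i^{1/q}$, and apply the separation hypothesis to $(\mu_i)$.

*Case (ii).* Obtain $f'$ by deleting the coordinates of $f$ in $E\cap I_+$. The loss on $x+y$ is at most $L\varepsilon/3$. Replace $E$ by $E\cap I_-$, keeping the number $c$.

Only (C3) needs checking, and only for intervals $J$ that meet $E$ but miss $E\cap I_-$. Such a $J$ lies in $I_+$. Thus $J'=J\setminus E$ is an interval, possibly empty, and $Jf'=J'f$. The old inequality for $J'$ gives the new one for $J$.

*Case (i)* is symmetric.

*Case (iii).* Obtain $f'$ by deleting the coordinates of $f$ in $E\setminus\operatorname{supp}\mu_{i_0}$. The loss is at most $2L\varepsilon/3$. The vector $h=Ef'$ satisfies $h\le\frac13c^{1/q}\mu_{i_0}^{1/q}$, so $\|h\|_q^q\le c/3$. Remove $E$ from $\mathcal E$ and replace $\rho$ by
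$$\rho'=\rho+h^q+\frac c3\,(e_{\min E}+e_{\max E}).$$
The cost does not increase, and (C1) and (C2) hold. For (C3) there are three possibilities.

- If $J$ misses $E$, nothing has changed.
- If $J\subset E$, then $\Gamma(Jf')^q\le\|Jh\|_q^q\le\rho'(J)$.
- Otherwise $J$ contains an endpoint of $E$. Then $\rho'(J)\ge\rho(J)+c/3$, which replaces the removed term. ∎

**Lemma 8.** *Let $f<g$ be nonnegative and $(q,\varepsilon)$-separated, with $\|f\|_q,\|g\|_q\le R$. If they have certificates of costs $\kappa$ and $\kappa'$, then*
$$N^*(f+g)^q\le\kappa+\kappa'+\omega,\qquad\text{where }\omega=(2R+K\varepsilon)^q-(2R)^q .$$

*Proof.* Let $J$ be an interval and $(\mu_i)$ a special sequence. In cases (i), (ii) and (iii) respectively, the quantity $\frac1{2L}\sum_i\langle\mu_i^{1/p},J(f+g)\rangle$ is at most
$$\Gamma(Jg)+K\varepsilon,\qquad\Gamma(Jf)+K\varepsilon,\qquad\tfrac1{2L}\|J(f+g)\|_q+K\varepsilon .$$
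Also $\frac1{2L}\|J(f+g)\|_q\le(\Gamma(Jf)^q+\Gamma(Jg)^q)^{1/q}$. Therefore
$$\Gamma(J(f+g))\le\big(\Gamma(Jf)^q+\Gamma(Jg)^q\big)^{1/q}+K\varepsilon .$$
The first term on the right is at most $2R$, so
$$\Gamma(J(f+g))^q\le\Gamma(Jf)^q+\Gamma(Jg)^q+\omega .\tag{3}$$

We may assume $f\neq0$. Put $t=\max\operatorname{supp}f$. Restrict the certificate of $f$ to $[1,t]$ and that of $g$ to $(t,\infty)$. Combine them, and add $\omega e_t$ to $\rho$.

The result certifies $f+g$. Indeed, (C1) and (C2) are clear. For intervals containing $t$, (C3) follows from (3). Every other interval lies on one side of $t$. The cost is at most $\kappa+\kappa'+\omega$. ∎

**Proposition 9.** *$N$ is $p$-additive.*

*Proof.* Let $(x_n),(y_n)$ be $N$-bounded block sequences. They are bounded in $\ell_p$. By Lemma 5, for every $\varepsilon>0$ there are $n<m$ such that $x_n<y_m$ are $(p,\varepsilon)$-separated. Lemma 7 now gives $(A_p)$.

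For the dual, let $(f_n),(g_n)$ be block sequences. We may assume they are nonnegative. After increasing $a$ and $b$ slightly, we may also assume $N^*(f_n)<a$ and $N^*(g_n)<b$.

Apply the bipolar theorem in the finite-dimensional space of vectors supported on $\operatorname{supp}f_n$. It shows that $f_n$ is dominated by a convex combination of nonnegative vectors supported there, each with a certificate of cost at most $a^q$. Write this as $f_n\le\mathbb EF_n$, where $F_n$ is a random vector taking finitely many such values. Similarly $g_n\le\mathbb EG_n$, with costs at most $b^q$. Realize all these random vectors on one probability space. Their values have $\ell_q$-norm at most $R=L\max(a,b)$.

Given $\varepsilon>0$, take $M$ from Lemma 5 with $r=q$. Choose $n_0>M/\varepsilon$, and then $m>n_0$ with $f_{n_0}<g_m$. For every outcome, at most $M$ of the pairs $(F_n,G_m)$, $n\le n_0$, fail to be $(q,\varepsilon)$-separated. So for some $n\le n_0$ the probability of failure is at most $\varepsilon$. By Lemma 8,
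$$N^*(f_n+g_m)\le\mathbb E\,N^*(F_n+G_m)\le(a^q+b^q+\omega)^{1/q}+\varepsilon(a+b).$$
Since $\omega\to0$ as $\varepsilon\to0$, the norm $N^*$ has $(A_q)$. ∎

**Proof of Theorem B.** Normalized basic sequences in a reflexive space are weakly null. So the assertion about models follows from Proposition 9 and Corollary 2.

Let $(x_n)$ be a block sequence. Changing signs of coordinates and rescaling, assume $x_n=\mu_n^{1/p}$ with $\mu_n\in P$. Apply Proposition 4(b) repeatedly, with $Z=\|\cdot\|_p$, to obtain a special sequence $\nu_i=\mu[\lambda^i]$, $i\le D$. Each $\nu_i^{1/p}$ lies in the span of $(x_n)$.

Split $\{1,\dots,D\}$ into consecutive sets $F_1,\dots,F_K$ of size $L$, and put $w_s=\sum_{i\in F_s}\nu_i^{1/p}$. By (2), $N(w_s)\ge L/3$ and $N(\sum_sw_s)\le2L$. Hence $N(\sum_sw_s/N(w_s))\le6$. Unconditionality finishes the proof. ∎

## 5. Countable Calderón products

We use a countable version of Calderón's product [C]. Let $(Z_j)$ be a finite or countable family of lattice norms, and let $\eta_j>0$ satisfy $\sum\eta_j=1$. For uniformly bounded vectors $x_j\ge0$, define $\prod x_j^{\eta_j}=\exp\sum\eta_j\log x_j$ coordinatewise, with $\log0=-\infty$. Put
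$$U=\Big\{x\in c_{00}:|x|\le\prod_jx_j^{\eta_j}\text{ for some }x_j\ge0\text{ with }Z_j(x_j)\le1\Big\}.$$

The weighted geometric mean is concave, so $U$ is convex. It is also solid, contains every $e_t$, and lies in the unit ball of $\ell_\infty$. Its gauge is therefore a lattice norm, denoted $Z=\prod Z_j^{\eta_j}$.

If $0<\inf a_j\le\sup a_j<\infty$, then by homogeneity
$$|x|\le\prod x_j^{\eta_j}\ \text{ and }\ Z_j(x_j)\le a_j\text{ for all }j\quad\Longrightarrow\quad Z(x)\le\prod a_j^{\eta_j}.\tag{4}$$
Conversely, if $Z(x)<a$, there are *factors* $x_j\ge0$ with $|x|\le\prod x_j^{\eta_j}$, $Z_j(x_j)\le a$ and $\operatorname{supp}x_j=\operatorname{supp}x$.

**Lemma 10.**

*(a) $Z^*=\prod(Z_j^*)^{\eta_j}$. If $(u_j,v_j)$ is the $Z_j$-pair of $\mu$, then $(\prod u_j^{\eta_j},\prod v_j^{\eta_j})$ is its $Z$-pair.*

*(b) If every $Z_j$ is $p$-additive, then so is $Z$.*

*(c) Suppose $Z_0=\|\cdot\|_p$. Define $1/r_0=\eta_0/p+1-\eta_0$ and $r_1=p/\eta_0$. Then $Z$ is $r_0$-convex and $r_1$-concave with constant one. Its completion is uniformly convex and uniformly smooth.*

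*Proof.* (a) Put $Z'=\prod(Z_j^*)^{\eta_j}$. The inequality $\prod(x_jf_j)^{\eta_j}\le\sum\eta_jx_jf_j$ shows that $Z^*\le Z'$.

The vectors $u=\prod u_j^{\eta_j}$ and $v=\prod v_j^{\eta_j}$ satisfy $uv=\mu$, $Z(u)\le1$ and $Z'(v)\le1$. Hence they form the $Z$-pair of $\mu$. By Lemma 3(b), every $x\ge0$ with $Z(x)=1$ satisfies $\langle v,x\rangle=1$ for one of these vectors $v$. Thus $(Z')^*\ge Z$, and so $Z'\le Z^*$.

(b) Let $(x_n),(y_n)$ be block sequences. We may assume $Z(x_n)<a$, $Z(y_n)<b$, and $x_n<y_m$ for $n<m$. Choose factors $x_{n,j}$ and $y_{n,j}$. By disjointness,
$$|x_n+y_m|\le\prod_j(x_{n,j}+y_{m,j})^{\eta_j}\qquad(n<m).$$
Fix a finite set $I$ of indices. Applying Lemma 1 once for each $j\in I$, we find $n<m$ such that
$$Z_j(x_{n,j}+y_{m,j})\le(a^p+b^p)^{1/p}+\varepsilon\qquad(j\in I).$$
For the other indices use the bound $a+b$. With $\tau=\sum_{j\notin I}\eta_j$, (4) gives
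$$Z(x_n+y_m)\le\big((a^p+b^p)^{1/p}+\varepsilon\big)^{1-\tau}(a+b)^\tau .$$
Both $\varepsilon$ and $\tau$ can be arbitrarily small, so $Z$ has $(A_p)$. By (a), the same argument gives $(A_q)$ for $Z^*$.

(c) The numbers $\theta_0=r_0\eta_0/p$ and $\theta_j=r_0\eta_j$, $j\ne0$, sum to 1. Let $x,y\in U$ have factors $x_j,y_j$, and let $0\le\tau\le1$. Concavity of the geometric mean gives
$$\tau|x|^{r_0}+(1-\tau)|y|^{r_0}\le\big(\tau x_0^p+(1-\tau)y_0^p\big)^{\theta_0}\prod_{j\ne0}\big(\tau x_j+(1-\tau)y_j\big)^{\theta_j}.$$
Thus $(\tau|x|^{r_0}+(1-\tau)|y|^{r_0})^{1/r_0}\in U$. This is $r_0$-convexity with constant one.

By (a), the same argument shows that $Z^*$ is $r_1'$-convex with constant one, where $1/r_1'=\eta_0/q+1-\eta_0=1-1/r_1$. By duality, $Z$ is $r_1$-concave with constant one.

Finally, a Banach lattice that is $r_0$-convex and $r_1$-concave with constant one, where $1<r_0\le r_1<\infty$, is uniformly convex and uniformly smooth [LT, Section 1.d and Theorem 1.f.1]. ∎

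## 6. Proof of Theorem A

### The space

Fix $0<\eta_1\le1/4$. Suppose $\eta_j$ and $L_1,\dots,L_{j-1}$ have been chosen. Put $C_j=2\prod_{1\le i<j}L_i$, and choose $K_j\ge2$ with
$$K_j^{\eta_j/p}\ge9jC_j^2 .\tag{5}$$
Let $L_j$, $D_j$ and $N_j$ be given by Section 4 for $K=K_j$. Then choose $0<\eta_{j+1}\le\eta_j/2$ with $D_j^{2\eta_{j+1}}\le2$. These choices ensure that
$$D_j^{\sum_{i>j}\eta_i}\le2\qquad(j\ge1).\tag{6}$$

Put $\eta_0=1-\sum_{j\ge1}\eta_j\ge1-2\eta_1$ and $N_0=\|\cdot\|_p$. Let $X$ be the completion of $c_{00}$ under
$$\|\cdot\|=\prod_{j\ge0}N_j^{\eta_j}.$$

By Lemma 10(c), $X$ is uniformly convex and uniformly smooth. Taking $\eta_1$ small gives the prescribed convexity and concavity. Since $X$ is reflexive, $X^*$ is the completion of $c_{00}$ under the dual norm $\|\cdot\|_*$.

By Proposition 9 and Lemma 10(b), $\|\cdot\|$ is $p$-additive. Equivalently, $\|\cdot\|_*$ is $q$-additive. Corollary 2 proves assertion 1 for both $X$ and $X^*$.

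### Its subspaces

**Proposition 11.** *Let $j\ge1$. The span of every block sequence in $X$ contains successive normalized vectors $z_1,\dots,z_{K_j}$ with*
$$\Big\|\sum_sz_s\Big\|\le K_j^{1/p}/j .$$
*The span of every block sequence in $X^*$ contains successive normalized vectors $z_1^*,\dots,z^*_{K_j}$ with*
$$\Big\|\sum_sz^*_s\Big\|_*\ge jK_j^{1/q}.$$

*Proof.* Drop the index $j$ from $\eta,K,L,D,C,N$. Let
$$Z=\prod_{i\ne j}N_i^{\eta_i/(1-\eta)} .$$
This norm is $p$-additive by Lemma 10(b). By factoring $z$ and using (4) and Lemma 10(a), we get, for all $a,z\ge0$ in $c_{00}$,
$$\|a^\eta z^{1-\eta}\|\le N(a)^\eta Z(z)^{1-\eta},\qquad\|a^\eta z^{1-\eta}\|_*\le N^*(a)^\eta Z^*(z)^{1-\eta}.\tag{7}$$

*Step 1: short sums in $Z$.* Let $d\le D$. Let $(h_s)_{s\le d}$ and $(h^*_s)_{s\le d}$ be disjointly supported families in the unit balls of $Z$ and $Z^*$, respectively. We claim that
$$Z\Big(\sum_sh_s\Big)^{1-\eta}\le Cd^{(1-\eta)/p},\qquad Z^*\Big(\sum_sh^*_s\Big)^{1-\eta}\le Cd^{(1-\eta)/q}.\tag{8}$$

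We may assume $Z(h_s)<1$, and take factors $h_{s,i}$ with $N_i(h_{s,i})\le1$. By Lemma 6 and the triangle inequality,
$$N_i\Big(\sum_sh_{s,i}\Big)\le\begin{cases}d^{1/p},&i=0,\\ L_id^{1/p},&1\le i<j,\\ Dd^{1/p},&i>j.\end{cases}$$
Now (4) and (6) give the first inequality in (8). The second is proved in the same way, using $N_i^*\le\|\cdot\|_q\le L_iN_i^*$.

*Step 2: factoring the given sequence.* Let $(x_n)$ be a block sequence in $X$. Changing signs of coordinates, assume $x_n\ge0$. Normalize it in the auxiliary norm
$$Y=\|\cdot\|_p^{\eta}\,Z^{1-\eta},$$
the Calderón product of $\|\cdot\|_p$ and $Z$. Both $Y$ and $Y^*$ are strictly convex by Lemma 10(c).

By Lemmas 3(b) and 10(a), there is a block sequence $(\mu_n)$ in $P$, with $Z$-pairs $(u_n,v_n)$, such that
$$x_n=\mu_n^{\eta/p}u_n^{1-\eta}.$$
Put $x_n^*=\mu_n^{\eta/q}v_n^{1-\eta}$.

If instead a block sequence $(x_n^*)$ in $X^*$ is given, make it nonnegative and normalize it in $Y^*$. The same lemmas represent it by the second formula, and we define $x_n$ by the first. The rest of the proof covers both cases.

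*Step 3: a special sequence.* Apply Proposition 4(b) $D$ times, each time with the weight prescribed by the preceding terms. We obtain $\lambda^1<\dots<\lambda^D$ such that $\nu_i=\mu[\lambda^i]$ is a special sequence for $N$, and
$$Z(u[\lambda^i])\le3,\qquad Z^*(v[\lambda^i])\le3 .$$
Put
$$y_i=\nu_i^{\eta/p}u[\lambda^i]^{1-\eta}=\sum_n(\lambda_n^i)^{1/p}x_n,\qquad y_i^*=\nu_i^{\eta/q}v[\lambda^i]^{1-\eta}=\sum_n(\lambda_n^i)^{1/q}x_n^* .$$
These vectors lie in the spans of $(x_n)$ and $(x_n^*)$, and $y_iy_i^*=\nu_i$.

Split $\{1,\dots,D\}$ into consecutive sets $F_1,\dots,F_K$ of size $L$. Let $w_s=\sum_{i\in F_s}y_i$ and $w_s^*=\sum_{i\in F_s}y_i^*$. Then $\langle w_s^*,w_s\rangle=L$.

By disjointness,
$$w_s^*=\Big(\sum_{i\in F_s}\nu_i^{1/q}\Big)^\eta\Big(\sum_{i\in F_s}v[\lambda^i]\Big)^{1-\eta},\qquad\sum_sw_s=\Big(\sum_{i\le D}\nu_i^{1/p}\Big)^\eta\Big(\sum_{i\le D}u[\lambda^i]\Big)^{1-\eta}.$$
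So (2), (7) and (8) give
$$\|w_s^*\|_*\le A:=3CL^{(1-\eta)/q},\qquad\Big\|\sum_sw_s\Big\|\le B:=3CL^\eta D^{(1-\eta)/p}.$$
Since $D=KL$, (5) yields
$$\frac{AB}L=9C^2K^{(1-\eta)/p}\le\frac{K^{1/p}}j .$$

We have $\|w_s\|\ge L/A$ for each $s$. Hence, by unconditionality,
$$\Big\|\sum_s\frac{w_s}{\|w_s\|}\Big\|\le\frac{AB}L\le\frac{K^{1/p}}j .$$
Evaluating at $\sum_sw_s$ gives
$$\Big\|\sum_s\frac{w_s^*}{\|w_s^*\|_*}\Big\|_*\ge\frac{KL}{AB}\ge jK^{1/q}.\qquad∎$$

Suppose now that $X$ contains an asymptotic-$\ell_r$ basic sequence. This property passes to block sequences and to equivalent sequences. By the usual perturbation argument, some block sequence of $(e_t)$ is then asymptotic-$\ell_r$, with some constant $C$. Assertion 1 forces $r=p$.

Proposition 11 applies to every tail of this block sequence, and $K_j$ does not depend on the tail. Taking $j>C$ gives a contradiction. The second half of Proposition 11 gives the same conclusion for $X^*$. This completes the proof of Theorem A. ∎

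Together with [OS2], Theorem A settles the question for all the classical sequence spaces. Among $c_0$ and the spaces $\ell_p$, $1\le p<\infty$, an isometrically unique block spreading model forces a copy of the model space exactly for $c_0$ and $\ell_1$.
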